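\documentclass[12pt, twoside, leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{conj}{Conjecture}

\numberwithin{equation}{section}
\allowdisplaybreaks

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{On differences of primes in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:1}

This note gives a short proof of an approximation to the following conjecture, stated by Maillet in 1905.

\begin{conj}
For each even $d$ there are primes $p,p'$ with $p'-p=d$.
\end{conj}

Results on primes in all short intervals \cite{BHP} and in almost all short intervals \cite{Jia} provide such a $d$ in $[x,x+O(x^{21/800})]$. In 2012 Pintz \cite[Theorem~2]{Pin1} showed that any positive exponent will do.

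\begin{thm}
\label{th:1}
For every $\varepsilon>0$ and all $x>x_0(\varepsilon)$, some even number in $[x,x+x^\varepsilon]$ is a difference of two primes.
\end{thm}

His proof combines the asymptotic formulae of Goldston, Pintz and Y{\i}ld{\i}r{\i}m \cite{GPY} with the Brun--Titchmarsh inequality and an estimate for averages of the singular series. After Zhang's work \cite{Zha} he obtained the following stronger result, even for consecutive primes \cite{Pin2}.

\begin{thm}
\label{th:2}
There is a constant $C$ such that for every $x\ge1$ some even number in $[x,x+C]$ is a difference of two primes in infinitely many ways.
\end{thm}

This contains Theorem~\ref{th:1}, and also the result on intervals of logarithmic length announced in \cite[Theorem~1]{Pin1}. The simplest earlier route to these theorems that we know is a brief combinatorial argument of Granville, Kane, Koukoulopoulos and Lemke Oliver \cite[\S2]{GKKL}. There all the difficulty lies in the theorem of Maynard \cite{May} and Tao, which we state with a crude constant. A set of integers is \emph{admissible} if it misses a residue class modulo every prime.

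\begin{thm}
\label{th:3}
Let $m\ge1$ and $k\ge e^{100m}$ be integers, and let $\{h_1,\dots,h_k\}$ be an admissible set of $k$ non-negative integers. Then for infinitely many $n$ more than $m$ of the numbers $n+h_i$ are prime.
\end{thm}

We prove all three theorems in full, and the simplification is in the sieve. In \cite{May} two quadratic forms in the sieve coefficients are evaluated asymptotically, by changes of variables, estimates for off-diagonal terms and mean values of multiplicative functions. In \cite{Pol} this is done with Fourier integrals and Euler products. Both papers then treat a variational problem on a simplex.

Here the quadratic forms are never evaluated. We build the weight from periodic functions \eqref{eq:u} whose correlations are \emph{all non-negative}, both over all residue classes and over the classes in which a given $n+h_j$ can be prime. We can therefore bound one form from above by row sums, and the other from below by discarding terms. Neither bound has an error term (Lemma~\ref{lem:1}). After that we only need to sum $1/d$ over an arithmetic progression. The conclusion comes from the fact that $\sum 1/t$ diverges while $\sum 1/t^2$ converges.

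The functions \eqref{eq:u} and this use of positivity are the part of the argument that we have not seen elsewhere. The comparison of two weighted sums is the method of \cite{GPY}. The $k$-dimensional weights, their shape (roughly $1/(t_1\cdots t_k)$) and the probabilistic treatment of their truncation are due to Maynard and Tao \cite{May,Pol}. Writing Selberg's weights in terms of Ramanujan sums is classical, see \cite{Ram}. To our recollection, products of local functions of mean zero also serve as a sieve weight in the work \cite{OAI} on long gaps.

Apart from elementary estimates we use only the prime number theorem and the Bombieri--Vinogradov theorem \cite[Ch.~28]{Dav}, on which the earlier proofs rest as well. The latter states that for fixed $\vartheta<1/2$ and $D>0$
\beq
\label{eq:BV}
\sum_{q\le x^{\vartheta}}\ \max_{(c,q)=1}\Bigl|\pi(x;q,c)-\frac{\pi(x)}{\varphi(q)}\Bigr|\ll_{\vartheta,D}\frac{x}{(\log x)^D}.
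\eeq
As in \cite{Pin1,Pin2}, the constants $x_0(\varepsilon)$ and $C$ are ineffective.

\section{Notation and lemmata}
\label{sec:2}

Fix $k\ge2$ and an admissible set $0\le h_1<\dots<h_k$. Put
\beq
\label{eq:W}
w=\max(16k^2,h_k),\qquad W=\prod_{p\le w}p,\qquad L=\sum_{t=1}^k\frac1t,\qquad \sigma=\sum_{t=1}^k\frac1{t^2}.
\eeq
Thus $L>\log k$ and $1\le\sigma<5/3$. By admissibility we can fix $b$ with $(b+h_i,W)=1$ for all $i$. We let $N\to\infty$, and implied constants may depend on $k$ and the $h_i$. We write $n\sim N$ for $N<n\le2N$, $\chi_{\mathcal P}$ for the indicator function of the primes, and $\omega(q)$ for the number of prime factors of $q$.

For $p>w$ the classes $-h_i \bmod p$ are distinct, so we may define
\beq
\label{eq:u}
u_{p,i}(n)=
\begin{cases}
-1&\text{if } p\mid n+h_i,\\
0&\text{if } p\mid n+h_l \text{ for some } l\ne i,\\
1/(p-k)&\text{otherwise.}
\end{cases}
\eeq
The letters $\br=(r_1,\dots,r_k)$ and $\bs$ denote $k$-tuples of positive integers, and $r=r_1\cdots r_k$ and $s$ denote their products. Let $\mathcal R$ be the set of $\br$ for which $Wr$ is squarefree. We put
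\beq
\label{eq:f}
u_{\br}=\prod_{i=1}^k\prod_{p\mid r_i}u_{p,i}\quad(\br\in\mathcal R),\qquad f=\sum_{\br\in\mathcal R}y_{\br}u_{\br}.
\eeq
Our weight is $a_n=f(n)^2$ if $n\equiv b\pmod W$, and $a_n=0$ otherwise.

To define the coefficients $y_{\br}$, let
\beq
\label{eq:Y}
Y=N^{1/(15kL)},\qquad B=\frac{\varphi(W)}W\log Y,\qquad \rho(r)=\mu^2(r)\prod_{p\mid r}\Bigl(1-\frac kp\Bigr).
\eeq
Let $J_t$ be the set of integers in $(Y^{t-1},Y^t]$ coprime to $W$. For $\bt\in\{1,\dots,k\}^k$ let $J_{\bt}=J_{t_1}\times\dots\times J_{t_k}$. We set
\beq
\label{eq:y}
y_{\br}=\frac{\rho(r)}{t_1\cdots t_k}\quad\text{if }\ \br\in J_{\bt}\ \text{ and }\ t_1+\dots+t_k\le3kL,
\eeq
and $y_{\br}=0$ for all other $\br$. Then $y_{\br}$ is symmetric in $r_1,\dots,r_k$, satisfies $0\le y_{\br}\le1$, and vanishes unless $\br\in\mathcal R$ and $r\le N^{1/5}$.

If $F$ has period $q$, let $\E F$ be its mean over all $n\bmod q$, and let $\E_jF$ be its mean over those $n\bmod q$ with $(n+h_j,q)=1$. Neither depends on the choice of the period. By the Chinese remainder theorem, both are multiplicative on products of functions with coprime periods.

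\begin{lemma}
\label{lem:1}
We have
\begin{align}
\label{eq:upper}
\E f^2&\le\sum_{\br\in\mathcal R}\frac{y_{\br}^2}{r\rho(r)},\\
\label{eq:lower}
\E_j f^2&\ge\sum_{r_1,\dots,r_{k-1}}\frac1{r_1\cdots r_{k-1}}\Bigl(\sum_{r_k}\frac{y_{\br}}{r_k}\Bigr)^2\qquad(1\le j\le k).
\end{align}
\end{lemma}

\begin{proof}
From \eqref{eq:u} we read off, with Kronecker's $\delta$,
\beq
\label{eq:local}
\sum_{n\bmod p}u_{p,i}(n)=0,\qquad \sum_{n\bmod p}u_{p,i}(n)u_{p,l}(n)=\delta_{il}+\frac1{p-k}.
\eeq
On the class $n\equiv-h_j$ we have $u_{p,j}=-1$, and all other $u_{p,i}$ vanish. So omitting this class changes only two of these sums: that of $u_{p,j}$ becomes $1$, and that of $u_{p,j}^2$ becomes $1/(p-k)$. By multiplicativity,
\beq
\label{eq:pos}
\E(u_{\br}u_{\bs})\ge0\quad\text{and}\quad\E_j(u_{\br}u_{\bs})\ge0\qquad(\br,\bs\in\mathcal R).
\eeq

By \eqref{eq:local}, $\E(u_{\br}u_{\bs})=0$ unless $s=r$. The tuples $\bs$ with $s=r$ arise by assigning each prime $p\mid r$ to one of the $k$ coordinates. Hence
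\[
\sum_{\bs\in\mathcal R}\E(u_{\br}u_{\bs})=\prod_{p\mid r}\frac1p\Bigl(1+\frac k{p-k}\Bigr)=\frac1{r\rho(r)}.
\]
Expanding $f^2$ and using \eqref{eq:pos} and $y_{\br}y_{\bs}\le(y_{\br}^2+y_{\bs}^2)/2$, we get \eqref{eq:upper}.

In the expansion of $\E_jf^2$ every term is non-negative, and we keep only those with $r_i=s_i$ for all $i\ne j$. A prime dividing one of these $r_i$ contributes to $\E_j(u_{\br}u_{\bs})$ the factor $\E_ju_{p,i}^2\ge1/p$. A prime dividing exactly one of $r_j,s_j$ contributes $\E_ju_{p,j}\ge1/p$. A prime dividing both contributes $\E_ju_{p,j}^2\ge1/p^2$. So for the terms kept
\[
\E_j(u_{\br}u_{\bs})\ge\frac1{r_js_j}\prod_{i\ne j}\frac1{r_i}.
\]
Summing, and using the symmetry of $y_{\br}$, we get \eqref{eq:lower}.
\end{proof}

The next lemma is the usual passage from residue classes to integers and primes.

\begin{lemma}
\label{lem:2}
With $X=\pi(2N)-\pi(N)$ we have
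\begin{align}
\label{eq:A}
A&:=\sum_{n\sim N}a_n=\frac NW\,\E f^2+o(N),\\
\label{eq:S}
S_j&:=\sum_{n\sim N}a_n\chi_{\mathcal P}(n+h_j)=\frac X{\varphi(W)}\,\E_jf^2+o(N).
\end{align}
\end{lemma}

\begin{proof}
For $q\le Q:=WN^{2/5}$ let
\[
\Delta(q)=1+\max_{(c,q)=1}\Bigl|\pi(2N;q,c)-\pi(N;q,c)-\frac X{\varphi(q)}\Bigr|.
\]
The weight $a_n$ is a sum of the functions $F(n)=1_{n\equiv b\,(W)}u_{\br}(n)u_{\bs}(n)$, where $r,s\le N^{1/5}$, with coefficients $y_{\br}y_{\bs}\in[0,1]$. Such an $F$ has the squarefree period $q=W\operatorname{lcm}(r,s)\le Q$. Since $|u_{p,i}|\le1$ and $\sum_{n\bmod p}|u_{p,i}(n)|=2$, we have $\sum_{c\bmod q}|F(c)|\le2^{\omega(q)}$.

A class $c\bmod q$ contains $N/q+O(1)$ integers $n\sim N$. The number of these with $n+h_j$ prime is $X/\varphi(q)+O(\Delta(q))$ if $(c+h_j,q)=1$, and is zero otherwise. As $\E F=\E(u_{\br}u_{\bs})/W$ and $\E_jF=\E_j(u_{\br}u_{\bs})/\varphi(W)$, summing over $c$, $\br$ and $\bs$ gives the stated main terms.

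Each $q$ arises from at most $(k+1)^{2\omega(q)}$ pairs $\br,\bs$. Put $K=2(k+1)^2$. By Cauchy's inequality and the trivial bound $\Delta(q)\ll N/\varphi(q)$, both errors are
\[
\ll\sum_{q\le Q}\mu^2(q)K^{\omega(q)}\Delta(q)\ll\biggl(N\prod_{p\le Q}\Bigl(1+\frac{K^2}{p-1}\Bigr)\biggr)^{1/2}\biggl(\sum_{q\le Q}\Delta(q)\biggr)^{1/2}.
\]
The product is $\ll(\log N)^{K^2}$, so this is $o(N)$ by \eqref{eq:BV} with $D=K^2+1$.
\end{proof}

Finally we check that the factor $\rho(r)$ costs little.

\begin{lemma}
\label{lem:3}
For $1\le t\le k$ and $\bt\in\{1,\dots,k\}^k$ we have
\beq
\label{eq:box}
\sum_{d\in J_t}\frac1d=B+O(1),\qquad \sum_{\br\in J_{\bt}}\frac{\rho(r)}r\ge\Bigl(\frac34+o(1)\Bigr)B^k.
\eeq
\end{lemma}

\begin{proof}
Summing over each reduced class modulo $W$, we get
\[
\sum_{\substack{x<d\le xY\\ (d,W)=1}}\frac1d=B+O(1)
\]
uniformly for $x\ge1$. This gives the first assertion. For $0<x<1$ the range lies in $[1,Y]$, so the sum is still at most $B+O(1)$. Taking $x=Y^{t-1}/q$, we see that the multiples of $q$ contribute at most $(B+O(1))/q$ to $\sum_{d\in J_t}1/d$, uniformly in $q\ge1$.

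Now choose $r_i\in J_{t_i}$ independently, with probabilities proportional to $1/r_i$. For large $N$ and every $q$, the event $q\mid r_i$ has probability at most $2/q$. Hence $p\mid r$ has probability at most $2k/p$, and $p^2\mid r$ has probability at most $\bigl(2k+4\binom k2\bigr)/p^2=2k^2/p^2$. All prime factors of $r$ exceed $w$, and
\[
1-\rho(r)\le\sum_{p\mid r}\frac kp+\sum_{p^2\mid r}1 .
\]
So the expectation of $1-\rho(r)$ is at most $\sum_{p>w}4k^2/p^2\le4k^2/w\le1/4$. This is the second assertion.
\end{proof}

\section{Proof of Theorems 1--3}
\label{sec:3}

We start with Theorem~\ref{th:3}, for which we compare $S_1+\dots+S_k$ with $A$. From \eqref{eq:upper}, \eqref{eq:y}, Lemma~\ref{lem:3} and $\rho(r)\le1$ we get
\beq
\label{eq:3.1}
\E f^2\le\sum_{\bt}\frac1{(t_1\cdots t_k)^2}\sum_{\br\in J_{\bt}}\frac1r=(1+o(1))\,\sigma^kB^k .
\eeq

For the lower bound, let $\mathcal T$ be the set of $(t_1,\dots,t_{k-1})\in\{1,\dots,k\}^{k-1}$ with $t_1+\dots+t_{k-1}\le2kL$. Then
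\begin{align}
\label{eq:3.2}
\sum_{\mathcal T}\frac1{(t_1\cdots t_{k-1})^2}
&\ge\sum_{t_1,\dots,t_{k-1}\le k}\frac1{(t_1\cdots t_{k-1})^2}\Bigl(1-\frac{t_1+\dots+t_{k-1}}{2kL}\Bigr)\\
&=\sigma^{k-1}-\frac{k-1}{2k}\,\sigma^{k-2}\ \ge\ \frac{\sigma^{k-1}}2.\notag
\end{align}
Fix an element of $\mathcal T$ and let $J'=J_{t_1}\times\dots\times J_{t_{k-1}}$. The condition $t_1+\dots+t_k\le3kL$ in \eqref{eq:y} now holds for every $t_k\le k$. Summing the second estimate of Lemma~\ref{lem:3} over $t_k$, with weight $1/(t_1\cdots t_k)$, we find
\[
\sum_{(r_1,\dots,r_{k-1})\in J'}\frac1{r_1\cdots r_{k-1}}\sum_{r_k}\frac{y_{\br}}{r_k}\ge\Bigl(\frac34+o(1)\Bigr)\frac{LB^k}{t_1\cdots t_{k-1}}.
\]
The sum of $1/(r_1\cdots r_{k-1})$ over $J'$ is $(1+o(1))B^{k-1}$. So by Cauchy's inequality $J'$ contributes at least
\[
\Bigl(\frac9{16}+o(1)\Bigr)\frac{L^2B^{k+1}}{(t_1\cdots t_{k-1})^2}
\]
to the right side of \eqref{eq:lower}. The boxes $J'$ are disjoint, so \eqref{eq:3.2} gives
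\beq
\label{eq:3.3}
\E_jf^2\ge\Bigl(\frac9{32}+o(1)\Bigr)\sigma^{k-1}L^2B^{k+1}\qquad(1\le j\le k).
\eeq

Put $M=N\sigma^kB^k/W$, so that $N=o(M)$. By the prime number theorem and \eqref{eq:Y},
\[
\frac{XB}{\varphi(W)}=(1+o(1))\frac{N}{15kLW}.
\]
Inserting \eqref{eq:3.1} and \eqref{eq:3.3} into Lemma~\ref{lem:2}, we obtain
\beq
\label{eq:3.4}
A\le(1+o(1))M,\qquad \sum_{j=1}^kS_j\ge\Bigl(\frac{3L}{160\,\sigma}+o(1)\Bigr)M .
\eeq
Since $\sigma<5/3$ and $L>\log k\ge100m$, we have $3L/(160\sigma)>9m/8$. Hence for all large $N$
\beq
\label{eq:3.5}
\sum_{n\sim N}a_n\Bigl(\sum_{j=1}^k\chi_{\mathcal P}(n+h_j)-m\Bigr)>0 .
\eeq
As $a_n\ge0$, there is an $n\sim N$ for which more than $m$ of the $n+h_j$ are prime. Theorem~\ref{th:3} follows.

We deduce Theorem~\ref{th:2} as in \cite{GKKL}. Let $k=\lceil e^{100}\rceil$, and let $\mathcal D$ be the set of positive even numbers that are differences of two primes in infinitely many ways. Consider the sets of non-negative multiples of $k!$ in which no two elements differ by a member of $\mathcal D$; the set $\{0\}$ is one. Any $k$ multiples of $k!$ form an admissible set with even differences. So by Theorem~\ref{th:3} with $m=1$, each of our sets has fewer than $k$ elements. Let $\mathcal G$ be one of the greatest size, and let $g=\max\mathcal G$.

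Given $x\ge1$, choose a multiple $h$ of $k!$ in $[x+g,\,x+g+k!]$. Then $h\notin\mathcal G$, so by maximality $h-h'\in\mathcal D$ for some $h'\in\mathcal G$. Since $0\le h'\le g$,
\beq
\label{eq:3.6}
x\le h-h'\le x+g+k!.
\eeq
This gives Theorem~\ref{th:2} with $C=g+k!$, and hence Theorem~\ref{th:1} with $x_0(\varepsilon)=C^{1/\varepsilon}$. \qed

\end{document}
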